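\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[]{On the minimax estimation of covariance operators of locally stationary functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62G05, 62G20, 62M10, 62R10}

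\begin{abstract}
The time-varying covariance operator of a locally stationary functional time series is known to be estimable at the rate $T^{-1/3}$ at a fixed interior time point, given four moments and summable dependence coefficients. We determine the minimax rate of uniform estimation on the whole time interval, including all logarithmic factors, for every moment order $p>2$, every polynomial decay of the dependence coefficients, and every H\"older exponent in $(0,1]$. In the standard Lipschitz model, the uniform rate $(\log T/T)^{1/3}$ is attainable if and only if $p>10/3$ and the decay exponent is at least $(p+1)/(2p)$. Kernel estimators need six moments to reach this rate. The optimal estimator smooths large curves with larger bandwidths than small ones and takes medians over interleaved subsamples. We also obtain pointwise minimax rates and optimal uniform rates for local principal components.

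\medskip

\noindent
\textit{Keywords}: functional time series, locally stationary process, minimax rate, heavy tails, median of means
\end{abstract}

\maketitle

\section{Introduction}

Sequences of curves, such as daily temperature profiles or intraday returns, often have a second-order structure that drifts over time. Local stationarity (\cite{Da97}, \cite{Vo12}, \cite{DaRiWu19}) describes such drift by attaching a stationary process to each rescaled time $u\in[0,1]$. For functional data, it has been used in spectral analysis (\cite{vaEi18}), stationarity tests (\cite{BuDeHe20}), confidence surfaces for the mean (\cite{DeWu21}), and invariance principles (\cite{HeRo26}). Principal component analysis in this setting rests on the covariance operator $C_u$ of the process attached to $u$.

Our starting point is Theorem 3.1 of \cite{Ku21}. Under four moments and $L^4$-$m$-approximability in the sense of \cite{HoKo10}, it bounds the error of a kernel estimator of $C_u$ at a fixed interior point by
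\begin{align}\label{eq:Ku}
O_P\left(h+\frac{1}{\sqrt{Th}}+\frac{1}{Th^2}\right).
\end{align}
The best bandwidth $h$ gives $T^{-1/3}$. Uniform rates for kernel averages of nonstationary scalar series are obtained in \cite{Vo12}, \cite{PhRi22}, and \cite{MaTo26}. For $h$ of order $T^{-1/3}$, the last paper requires more than three moments of the summands, hence more than six moments of the data when variances are estimated. We also mention \cite{ChXuWu13} and \cite{XuGuLiKe26} on covariance matrices of dependent data with finitely many moments, \cite{KoStXi19} on functional data with infinite fourth moment, and \cite{ImKu26} on pointwise minimax rates for robust regression with conditional laws that are H\"older continuous in Wasserstein distance. To our knowledge, the best possible accuracy for $C_u$ under given moment and dependence conditions has not been determined.

The first aim of this paper is to determine it for the uniform loss. Suppose that the curves have $p>2$ moments, that they depend on $u$ in a $\beta$-H\"older way in $L^\rho$, where $2\le\rho\le p$, and that the dependence coefficients are $O(m^{-\alpha})$. Theorem \ref{thm:unif} shows that the minimax rate is $T$ raised to the power
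\[
-\min\left\{\frac{\beta}{2\beta+1},\ \frac{(1-2/p)\beta}{\beta+1/\rho-1/p},\ \frac{\alpha\beta}{\alpha+\beta+1/p}\right\},
\]
times a power of $\log T$ that we identify in every case. The first exponent is the classical one of \cite{St82}. The second is due to heavy tails, and the third to rare episodes that imitate a local change of $C_u$. Under the assumptions of \cite{Ku21}, with constants uniform in $u$, the rate is $(\log T/T)^{1/3}$. Moreover, the fourth moment is not needed. This rate and the pointwise rate $T^{-1/3}$ persist for all $p>10/3$, and at $p=10/3$ both deteriorate by the exact factor $(\log T)^{1/6}$.

The second aim is to find out what the kernel estimator itself achieves. Theorem \ref{thm:lin} removes the last term of (\ref{eq:Ku}), gives a uniform version, and shows that no linear smoother does better. With four moments, the best uniform rate of a linear smoother is $T^{-1/4}$, so a new estimator is necessary.

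Our estimator uses the fact that local stationarity constrains the curves themselves and not only $C_u$. As a result, the contribution of large curves to $C_u$ varies slowly and can be averaged over long windows. Observation-dependent bandwidths appear, for a different purpose, in \cite{Ab82}. We combine this device with the median-of-means principle of \cite{NeYu83}, in the metric space form of \cite{HsSa16}; see also \cite{Mi15} and, for mixing data, \cite{LeOl11}. Telescoping over $m$-dependent approximations is a standard tool (cf. \cite{LiXiWu13}), as is the use of rare large values in lower bounds (cf. \cite{DeLeLuOl16}).

Section \ref{sec:set} describes the model, and Section \ref{sec:main} contains the estimators and the main theorems. Section \ref{sec:app} treats principal components and unknown means. The proofs are collected in the Appendix.

\subsection{Notations}
Let $H\neq\{0\}$ be a real separable Hilbert space, for example $L^2([0,1]^d)$, and let $(x\otimes y)(z)=\langle y,z\rangle x$. The operator norm is $\|\cdot\|_{\cL}$, and $(\cS,\|\cdot\|_{\cS})$ is the Hilbert space of Hilbert-Schmidt operators, so that $\|\cdot\|_{\cL}\le\|\cdot\|_{\cS}$. For a random element $Z$ of $\mathbb{R}$, $H$, or $\cS$, put $v_q(Z)=(E\|Z\|^q)^{1/q}$. Let $\DD=\{1,2,4,\dots\}$. The relation $A\lesssim B$ means $A\le CB$ for all large $T$, where $C$ depends only on the parameters of the model and on fixed design choices such as the kernel. We write $A\asymp B$ when $A\lesssim B\lesssim A$.

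\section{Settings}\label{sec:set}

Throughout, we fix
\[
p>2,\qquad 2\le\rho\le p,\qquad \alpha>0,\qquad 0<\beta\le1,\qquad M>0.
\]

\subsection{Local stationarity}
Let $\{\varepsilon_t\}_{t\in\mathbb{Z}}$ be i.i.d. elements of a measurable space. For $u\in[0,1]$, let $X_t^{(u)}=f_u(\varepsilon_t,\varepsilon_{t-1},\dots)$ be an $H$-valued process with $f_u$ measurable and
\begin{align}\label{eq:mom}
E[X_0^{(u)}]=0,\qquad v_p(X_0^{(u)})\le M.
\end{align}
We observe the row $X_{1,T},\dots,X_{T,T}$ of a triangular array that satisfies
\begin{align}\label{eq:ls}
v_\rho(X_{t,T}-X_t^{(u)})\le M\left(\left|\frac tT-u\right|^\beta+\frac1T\right),\qquad 1\le t\le T,\ T\ge1,\ u\in[0,1].
\end{align}
The target is $C_u=E[X_0^{(u)}\otimes X_0^{(u)}]$. The law of $(X_t^{(u)},X_t^{(u')})$ does not depend on $t$, so letting $T\to\infty$ and $t/T\to u$ in (\ref{eq:ls}) gives
\begin{align}\label{eq:hol}
v_\rho(X_t^{(u)}-X_t^{(u')})\le M|u-u'|^\beta.
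\end{align}

\subsection{Dependence structure}
Let $X_{m,t}^{(u)}$ be obtained from $X_t^{(u)}$ by replacing $\varepsilon_{t-m},\varepsilon_{t-m-1},\dots$ with independent copies. We require
\begin{align}\label{eq:dep}
\nu_m(u):=v_p(X_0^{(u)}-X_{m,0}^{(u)})\le Mm^{-\alpha},\qquad m\ge1,\ u\in[0,1].
\end{align}

\begin{definition}
The class $\cP=\cP(p,\rho,\alpha,\beta,M)$ consists of all models that satisfy (\ref{eq:mom}), (\ref{eq:ls}), and (\ref{eq:dep}).
\end{definition}

For a variable $Z_t$ indexed by time, write $Z_t^{[m]}=E[Z_t\mid\varepsilon_t,\dots,\varepsilon_{t-m+1}]$. For $Z_t=X_t^{(u)}$, this is the conditional mean of $X_{m,t}^{(u)}$ given $\{\varepsilon_s\}$. Jensen's inequality then gives
\begin{align}\label{eq:cond}
v_p(Z_t^{[m]})\le M,\qquad v_p(Z_t-Z_t^{[m]})\le\nu_m(u).
\end{align}

\begin{remark}
For $j\le m$, the pairs $(X_{m,t}^{(u)},Z_t^{[j]})$ and $(Z_t,Z_t^{[j]})$ have the same law. Hence $\nu_m(u)\le2\nu_j(u)$, and $m\nu_m(u)\le2\sum_j\nu_j(u)$. Thus $L^p$-$m$-approximability, which means $\sum_j\nu_j(u)<\infty$, implies (\ref{eq:dep}) with $\alpha=1$ if the sum is bounded in $u$. In particular, Assumption 3.1 of \cite{Ku21}, with bounds uniform in $u$, is covered by $(p,\rho,\alpha,\beta)=(4,2,1,1)$.
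\end{remark}

\section{Main results}\label{sec:main}

Put $\kappa=1-2/p$ and $\gamma=1/\rho-1/p$, so that $0\le\gamma\le\kappa/2$. The rates are expressed through
\[
e_1=\frac{\beta}{2\beta+1},\qquad e_2=\frac{\kappa\beta}{\beta+\gamma},\qquad e_3=\frac{\alpha\beta}{\alpha+\beta+1/p},\qquad e_4=\frac{\alpha\beta}{\alpha+\beta},
\]
and
\[
\ell_T=\begin{cases}(\log T)^{1/(\rho(2\beta+1))}&\text{if }e_1=e_2,\\ 1&\text{otherwise.}\end{cases}
\]

\subsection{Pointwise estimation of local covariance operators}

We first split $x\otimes x$ into layers according to the size of $x$. Let $\chi(s)=1\wedge(2-s)_+$ and define
\[
F_1(x)=\chi(\|x\|)\,x\otimes x,\qquad F_b(x)=\{\chi(\|x\|/b)-\chi(2\|x\|/b)\}\,x\otimes x,\quad b=2,4,8,\dots.
\]
Then $\sum_{b\in\DD}F_b(x)=x\otimes x$. Each layer receives its own bandwidth.

Set $a=\alpha\wedge\frac12$ if $\alpha\ne\frac12$, and put $e_0=a\beta/(a+\beta)$. If $\alpha=\frac12$, take $a<\frac12$ so close to $\frac12$ that $e_0>e_3$. Thus
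\begin{align}\label{eq:e0}
e_0=e_1\ \text{ if }\alpha>1/2,\qquad e_0>e_3\ \text{ if }\alpha\le1/2.
\end{align}
Let $L>0$ be a tuning parameter of the order of a real power of $\log T$. Define the highest level $b_*=(T/L)^{e_2/(p-2)}$ and the set $\DD_*=\DD\cap[1,b_*]$. For $b\ge1$, define the bandwidth $g_b$ and the number $\delta_b$ by
\begin{align}\label{eq:bal}
\delta_b=b^{p\gamma}g_b^\beta=\left(\frac{b^pL}{Tg_b}\right)^a.
\end{align}
For $\beta=1$, $\rho=2$, and $\alpha>1/2$, this is simply $g_b=(b^2L/T)^{1/3}$. Writing $\operatorname{ave}$ for the arithmetic mean, let
\[
\tilde C_u=\sum_{b\in\DD_*}\operatorname{ave}\{F_b(X_{t,T}):|t/T-u|\le g_b\},
\]
with $L=(\log T)^{-2/\rho}$ if $\alpha>1/2$ and $e_1=e_2$, and $L=1$ otherwise.

\begin{theorem}\label{thm:pt}
For $u\in[0,1]$, let $R_T(u)=\inf_{\bar C_u}\sup_{\cP}E\|\bar C_u-C_u\|$, where the infimum is over all estimators and the norm is either $\|\cdot\|_{\cL}$ or $\|\cdot\|_{\cS}$. Then
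\[
R_T(u)\asymp\begin{cases}\ell_TT^{-e_1}+T^{-e_2}&\text{if }\alpha>1/2,\\ T^{-e_4}+T^{-e_2}&\text{if }\alpha<1/2\text{ and }e_2\ne e_4,\end{cases}
\]
and $\tilde C_u$ attains these rates. In the remaining cases, $R_T(u)=T^{-(e_2\wedge e_4)+o(1)}$.
\end{theorem}

\subsection{Uniform estimation of local covariance operators}

Given $y_1,\dots,y_k\in\cS$, consider for each $j$ the smallest closed ball centered at $y_j$ that contains more than $k/2$ of these points. The \emph{median} is the first $y_j$ for which this ball has minimal radius.

Let $\cB\subset\DD_*$ be a set of levels with bandwidths $h_b\in(0,1]$, and put
\begin{align}\label{eq:km}
h=\min_{b\in\cB}h_b,\qquad k=32\lceil1+\log(1/h)\rceil,\qquad m=\lfloor Th/k\rfloor.
\end{align}
Our choices below ensure $m\ge1$ for large $T$. Cut the sample into blocks of length $m$ and assign them cyclically to the subsamples
\[
\mathcal T_i=\{1\le t\le T:\lceil t/m\rceil\equiv i \bmod k\},\qquad i=1,\dots,k.
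\]
For $u$ in the grid $\mathcal U=h\mathbb{Z}\cap[0,1]$, let $\check C_u^{\cB}$ be the median of
\begin{align}\label{eq:sub}
\tilde C_{u,i}=\sum_{b\in\cB}\operatorname{ave}\{F_b(X_{t,T}):t\in\mathcal T_i,\ |t/T-u|\le h_b\},\qquad i=1,\dots,k.
\end{align}
For other $u\in[0,1]$, use the value at the nearest grid point to the left. With $h_0=T^{-e_3/\beta}$, the final estimator is defined as follows.
\begin{itemize}
\item[(C1)] If $e_1=e_2\le e_3$, let $\check C_u=\check C_u^{\DD_*}$ with $h_b=g_b$ and $L=(\log T)^{1-2/\rho}$.
\item[(C2)] In all other cases, let $\check C_u=\sum_{b\in\DD_*}\check C_u^{\{b\}}$ with $h_b=g_b\vee h_0$. Here $L=1$ if $\rho=p$ and $e_2<e_0$, and $L=\log T$ otherwise.
\end{itemize}
The operator $\check C_u$ is self-adjoint and nonnegative, and it does not depend on $M$. The following theorem is our main result.

\begin{theorem}\label{thm:unif}
For all $p>2$, $2\le\rho\le p$, $\alpha>0$, $0<\beta\le1$, and $M>0$, the uniform minimax rate over $\cP$ is
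\[
r_T=\ell_T\left(\frac{\log T}{T}\right)^{e_1}+\left(\frac{(\log T)^{\one\{\rho<p\}}}{T}\right)^{e_2}+T^{-e_3}.
\]
More precisely,
\begin{align}\label{eq:up}
\sup_{\cP}E\Big[\sup_{u\in[0,1]}\|\check C_u-C_u\|_{\cS}\Big]\lesssim r_T,
\end{align}
and there is $c>0$ such that, for all large $T$ and every estimator $\bar C$,
\begin{align}\label{eq:low}
\sup_{\cP}P\Big(\sup_{u\in[0,1]}\|\bar C_u-C_u\|_{\cL}\ge c\,r_T\Big)\ge c.
\end{align}
\end{theorem}

For $\beta=1$ and $\rho=2$, we have $e_1=1/3$ and $e_2=(2p-4)/(3p-2)$. Comparing exponents gives the next statement.

\begin{corollary}
Let $\beta=1$ and $\rho=2$. The uniform rate $(\log T/T)^{1/3}$ is attainable over $\cP$ if and only if
\[
p>\frac{10}{3}\qquad\text{and}\qquad\alpha\ge\frac{p+1}{2p}.
\]
If $\alpha>1/2$, the pointwise minimax rate is $T^{-1/3}$ for $p>10/3$, $T^{-1/3}(\log T)^{1/6}$ for $p=10/3$, and $T^{-(2p-4)/(3p-2)}$ for $2<p<10/3$.
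\end{corollary}

\subsection{Kernel and other linear estimators}

We call an estimator \emph{linear} if it has the form $\sum_{t=1}^Tw_t(u)X_{t,T}\otimes X_{t,T}$ with nonrandom real weights. Let $K$ be a symmetric, compactly supported, Lipschitz probability density. The kernel estimator $\hat C_u$ has the weights $w_t(u)=K((u-t/T)/h)/\sum_{s=1}^TK((u-s/T)/h)$.

\begin{theorem}\label{thm:lin}
Let $\alpha>\kappa\vee\frac12$, which holds in particular if $\alpha\ge1$. If $h\to0$ and $Th\to\infty$, then, uniformly over $\cP$,
\begin{align}
\sup_{u\in[0,1]}E\|\hat C_u-C_u\|_{\cS}&\lesssim h^\beta+(Th)^{-1/2}+(Th)^{-\kappa},\label{eq:k1}\\
E\Big[\sup_{u\in[0,1]}\|\hat C_u-C_u\|_{\cS}\Big]&\lesssim h^\beta+\sqrt{\frac{\log(1/h)}{Th}}+\frac{T^{2/p}}{Th}.\label{eq:k2}
\end{align}
Minimizing over $h$ gives, respectively, the rates
\begin{align}\label{eq:k3}
T^{-e_1}+T^{-\kappa\beta/(\beta+\kappa)}\qquad\text{and}\qquad(\log T/T)^{e_1}+T^{-\kappa\beta/(\beta+1)}.
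\end{align}
No linear estimator has a maximal pointwise or uniform risk over $\cP$ of smaller order than these, even in the operator norm.
\end{theorem}

At interior points the denominator of $w_t(u)$ is $Th+O(1)$. Hence the bounds also hold there for the version normalized by $Th$, and the last term of (\ref{eq:Ku}) can be dropped. For $\beta=1$, linear estimators reach the pointwise rate $T^{-1/3}$ exactly when $p\ge4$, and the uniform rate $(\log T/T)^{1/3}$ exactly when $p\ge6$.

\section{Applications}\label{sec:app}

\subsection{Estimation of local principal components}
Let $\lambda_{u,1}\ge\lambda_{u,2}\ge\cdots$ be the eigenvalues of $C_u$, with orthonormal eigenfunctions $v_{u,j}$. Define $\check\lambda_{u,j}$ and $\check v_{u,j}$ from $\check C_u$ in the same way.

\begin{corollary}\label{cor:pca}
Let $1\le J<\dim H$ and $\Gamma>0$. Uniformly over the models in $\cP$ with $\lambda_{u,j}-\lambda_{u,j+1}\ge\Gamma$ for all $u\in[0,1]$ and $j\le J$,
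\[
E\Big[\sup_u\sup_{j\ge1}|\check\lambda_{u,j}-\lambda_{u,j}|\Big]\lesssim r_T,\qquad E\Big[\sup_u\max_{j\le J}\min_{\pm}\|\check v_{u,j}\pm v_{u,j}\|\Big]\lesssim\frac{r_T}{\Gamma}.
\]
For $J=1$ and any sufficiently small fixed $\Gamma$, the rate $r_T$ is minimax over these models, both for $\lambda_{u,1}$ and for $v_{u,1}$.
\end{corollary}

\subsection{Unknown mean functions}
The proof of (\ref{eq:up}) does not use the centering in (\ref{eq:mom}). Without it, the target is the second moment operator. Suppose that $\mu_u=E[X_0^{(u)}]$ is unknown, and apply the estimator to $(1,X_{t,T})\in\mathbb{R}\oplus H$. The second moment operator of $(1,X_0^{(u)})$ contains $\mu_u$ and $E[X_0^{(u)}\otimes X_0^{(u)}]$ as blocks. Both are therefore estimated with uniform error $O_P(r_T)$. Since $\|\mu_u\|\le M$, so is the covariance operator $E[X_0^{(u)}\otimes X_0^{(u)}]-\mu_u\otimes\mu_u$.

\section{Concluding remarks}

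We have found the exact order of the uniform minimax risk for the local covariance operator, and the exact order of the best risk of linear smoothers when $\alpha>\kappa\vee\frac12$. The two differ by a power of $T$ under the usual four-moment assumption.

Two questions remain open. Our estimators use $(p,\rho,\alpha,\beta)$, and we have not studied adaptation to these parameters. In addition, the pointwise rate is determined only up to a factor $T^{o(1)}$ when $\alpha=1/2$, or when $\alpha<1/2$ and $e_2=e_4$.

\appendix

\section{Proofs}

Unmarked norms of operators are Hilbert-Schmidt norms. We write
\[
X_t=X_t^{(t/T)},\qquad C_u^{\cB}=\sum_{b\in\cB}E[F_b(X_0^{(u)})],\qquad \|x\|_+=1\vee\|x\|.
\]
Note that $2-p+p\gamma=p(\gamma-\kappa)<0$. Solving (\ref{eq:bal}) gives
\begin{align}\label{eq:delta}
\delta_b=(b/b_*)^{(p-2)e_0/e_2}.
\end{align}
Hence, for $1\le b\le b_*$, we have $g_b^\beta\le\delta_b\le1$, and $Tg_b/L=b^p\delta_b^{-1/a}$ is at least a fixed positive power of $T$. The quantity $b^{2-p}\delta_b$ is a power function of $b$. It equals $(L/T)^{e_0}$ at $b=1$ and $(L/T)^{e_2}$ at $b=b_*$, so
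\begin{align}\label{eq:geo}
\sum_{b\in\DD_*}b^{2-p}\delta_b\lesssim(L/T)^{e_0\wedge e_2}(\log T)^{\one\{e_0=e_2\}}.
\end{align}
The omitted layers contribute
\begin{align}\label{eq:tail}
\|C_u-C_u^{\DD_*}\|\le E\big[\|X_0^{(u)}\|^2\one\{\|X_0^{(u)}\|>b_*/2\}\big]\lesssim b_*^{2-p}=(L/T)^{e_2}.
\end{align}

\subsection{Proofs for Section \ref{sec:main}: upper bounds}

Fix $u\in[0,1]$ and $k\ge1$, and consider nonrandom weights with
\begin{align}\label{eq:w}
0\le w_{t,b}\lesssim\frac{k}{Th_b}\one\{|t/T-u|\le h_b\},\qquad\sum_{t=1}^Tw_{t,b}=1,\qquad b\in\cB.
\end{align}
The weights of $\tilde C_u$ satisfy (\ref{eq:w}) with $k=1$ and $h_b=g_b$. Those in (\ref{eq:sub}) satisfy it with $k$ from (\ref{eq:km}), because each window contains at least $\lfloor Th_b\rfloor\ge km$ consecutive indices. Put $\Psi_t=\sum_{b\in\cB}w_{t,b}F_b$ and
\[
\cE=E\Big\|\sum_t\Psi_t(X_t)-C_u^{\cB}\Big\|.
\]

\begin{lemma}\label{lem:avg}
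\begin{itemize}
\item[(i)] If $\cB=\{b\}$, then $\cE\lesssim b^{2-p}\{b^{p\gamma}h_b^\beta+(b^pk/(Th_b))^a\}$.
\item[(ii)] If $\alpha>1/2$, $e_1=e_2$, $\cB=\DD_*$, and $h_b=g_b$, then $\cE\lesssim(L/T)^{e_1}\{(\log T)^{1/\rho}+(k/L)^{1/2}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:hol}) and (\ref{eq:F3}), the bias is $\lesssim b^{2-p+p\gamma}h_b^\beta$. For the centered sum we use Lemma \ref{lem:tel}. By (\ref{eq:F1}), (\ref{eq:cond}), and the inequalities of H\"older and Markov, its increments satisfy
\begin{align}\label{eq:D}
v_s(D_{t,l})\lesssim w_{t,b}\,b\,l^{-\alpha}(b^{-p})^{1/s-1/p}=w_{t,b}\,b^{2-p/s}l^{-\alpha},\qquad s=1,2.
\end{align}
Put $y=b^pk/(Th_b)$. As $\sum_tw_{t,b}^2\lesssim k/(Th_b)$, the expected norm of the centered sum is
\[
\lesssim b^{2-p}\sum_{l\in\DD}l^{-\alpha}\min\{1,(ly)^{1/2}\}\lesssim b^{2-p}y^a.
\]
The last step follows by splitting the sum at $l=1/y$.

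(ii) Here $a=1/2$, and $b^{2-p}\delta_b=(L/T)^{e_1}=:\tau$ for every $b$. Put $\tau'=(k/L)^{1/2}\tau$. By (\ref{eq:bal}),
\begin{align}\label{eq:w2}
\sum_tw_{t,b}^2\lesssim\frac{k}{Tg_b}=\frac kLb^{-p}\delta_b^2=(\tau')^2b^{p-4}.
\end{align}
Let $U_t=X_t^{(u)}$ and $V_{t,b}=F_b(X_t)-F_b(U_t)$. Then $\sum_t\Psi_t(X_t)-C_u^{\cB}$ equals
\[
\sum_{b,t}w_{t,b}EV_{t,b}+\sum_t\{\Psi_t(U_t)-E\Psi_t(U_t)\}+\sum_b\sum_tw_{t,b}(V_{t,b}-EV_{t,b})=:I_1+I_2+\sum_bI_{3,b}.
\]

For $I_1$, use (\ref{eq:F3}) with $Z=U_t$. The numbers $A_b$ there do not depend on $t$ and have a bounded sum. Since $|\DD_*|\lesssim\log T$, H\"older's inequality and (\ref{eq:delta}) give
\[
\|I_1\|\lesssim\tau\sum_{b\in\DD_*}(A_b^{1-1/\rho}+\delta_b^{\rho-1})\lesssim\tau(\log T)^{1/\rho}.
\]

For $I_2$, note that at most two layers are nonzero at any point of $H$. Hence (\ref{eq:F1}) and (\ref{eq:w2}) give
\[
\sum_t\|\Psi_t(x)\|^2\lesssim(\tau')^2\|x\|_+^p,\qquad\sum_t\|\Psi_t(x)-\Psi_t(z)\|^2\lesssim(\tau')^2\|x-z\|^2(\|x\|_++\|z\|_+)^{p-2}.
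\]
The law of $(U_t^{[l]},U_t^{[l/2]})$ does not depend on $t$. By H\"older's inequality, the increments in Lemma \ref{lem:tel} therefore satisfy $\sum_tv_2^2(D_{t,l})\lesssim(\tau')^2l^{-2\alpha}$. Thus $E\|I_2\|\lesssim\tau'\sum_{l\in\DD}l^{1/2-\alpha}\lesssim\tau'$.

For $I_{3,b}$, apply Lemma \ref{lem:tel} to the pairs $(X_t,U_t)\in H\oplus H$. If $w_{t,b}\neq0$, then $v_\rho(X_t^{[l]}-U_t^{[l]})\le Mg_b^\beta$ by (\ref{eq:hol}) and Jensen's inequality. So (\ref{eq:F1}) and (\ref{eq:F3}) yield
\[
v_2^2\big(F_b(X_t^{[l]})-F_b(U_t^{[l]})\big)\lesssim b^2\cdot b^{2-p}\delta_b.
\]
Together with (\ref{eq:D}), which holds for both $X_t$ and $U_t$, this shows that the present increments satisfy $v_2(D_{t,l})\lesssim w_{t,b}b^{2-p/2}\min\{\delta_b^{1/2},l^{-\alpha}\}$. By (\ref{eq:w2}),
\[
E\|I_{3,b}\|\lesssim\tau'\sum_{l\in\DD}l^{1/2}\min\{\delta_b^{1/2},l^{-\alpha}\}\lesssim\tau'\delta_b^{1/2-1/(4\alpha)}.
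\]
The last exponent is positive, so the sum over $b\in\DD_*$ is $\lesssim\tau'$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:pt}]
By (\ref{eq:ls}) and (\ref{eq:F3}), replacing $X_{t,T}$ with $X_t$ changes $\tilde C_u$ by $\lesssim T^{-1}\sum_bb^{2-p+p\gamma}\lesssim T^{-1}$ in expected norm. If $\alpha>1/2$ and $e_1=e_2$, then Lemma \ref{lem:avg}(ii) with $k=1$ and (\ref{eq:tail}) bound the risk by a multiple of $(L/T)^{e_1}(\log T)^{1/\rho}=\ell_TT^{-e_1}$.

Otherwise $L=1$. Lemma \ref{lem:avg}(i), (\ref{eq:geo}), and (\ref{eq:tail}) then give the bound $T^{-(e_0\wedge e_2)}(\log T)^{\one\{e_0=e_2\}}$. Here $e_0=e_1$ if $\alpha>1/2$ and $e_0=e_4$ if $\alpha<1/2$. If $\alpha=1/2$, we can take $e_0$ arbitrarily close to $e_4$.
\end{proof}

The next proposition converts pointwise bounds into uniform ones.

\begin{proposition}\label{prop:med}
Let $h,k,m$ be as in (\ref{eq:km}), and let $b_0=\min\cB$. Assume that $m\ge1$ and $\theta:=(Th)^{-\alpha}h^{-1/p}\le1$. Let $\bar\cE$ be the maximum of $\cE$ over the weights in (\ref{eq:sub}), for $u\in\mathcal U$ and $i\le k$. Then
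\[
E\Big[\sup_{u\in[0,1]}\|\check C_u^{\cB}-C_u^{\cB}\|\Big]\lesssim\bar\cE+b_0^{2-p}\theta+b_0^{2-p+p\gamma}\left(h^\beta+\frac{k}{Th}\right).
\]
\end{proposition}

\begin{proof}
By (\ref{eq:hol}) and (\ref{eq:F3}), $\|C_u^{\cB}-C_{u'}^{\cB}\|\lesssim b_0^{2-p+p\gamma}h^\beta$ whenever $|u-u'|\le h$. It therefore suffices to consider the grid $\mathcal U$, which has at most $2/h$ points. We will use that $k^ch\lesssim1$ for each fixed $c$.

(Step 1) We decompose the error on each subsample. Put $m'=km/32$, $Z_t=X_t^{[m]}$, and $Z_t'=X_t^{[m']}$. Then $m\asymp Th/k$ and $m'\asymp Th$. By (\ref{eq:F2}) with $q=p$, Young's inequality, and $\theta\le1$,
\begin{align}\label{eq:young}
\|F_b(x)-F_b(z)\|\lesssim b^{2-p}\big(\|z\|_+^{p-1}\|x-z\|+\|x-z\|^p\big)\lesssim b^{2-p}\theta\big(\|z\|_+^p+\theta^{-p}\|x-z\|^p\big).
\end{align}
Take the weights belonging to $(u,i)$ and set $\omega_t=\sum_{b\in\cB}(b/b_0)^{2-p}w_{t,b}$. These numbers vanish outside $\mathcal T_i$, and $\sum_t\omega_t\lesssim1$. Define
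\[
B_{u,i}=\sum_t\omega_t\|Z_t\|_+^p,\qquad Q_{u,i}=\theta^{-p}\sum_t\omega_t\|Z_t'-Z_t\|^p,\qquad Q_{u,i}'=\theta^{-p}\sum_t\omega_t\|X_t-Z_t'\|^p.
\]
By (\ref{eq:dep}) and (\ref{eq:cond}),
\begin{align}\label{eq:Q}
EB_{u,i}\lesssim1,\qquad EQ_{u,i}\lesssim k^{\alpha p}h\lesssim1,\qquad EQ_{u,i}'\lesssim h.
\end{align}
By (\ref{eq:young}), $\sum_t\|\Psi_t(X_t)-\Psi_t(Z_t)\|\lesssim b_0^{2-p}\theta(B_{u,i}+Q_{u,i}+Q_{u,i}')$. It follows that
\[
G_{u,i}:=\Big\|\sum_t\Psi_t(Z_t)-C_u^{\cB}\Big\|+b_0^{2-p}\theta B_{u,i}
\]
satisfies $EG_{u,i}\le\cE'$ for some $\cE'\asymp\bar\cE+b_0^{2-p}\theta$, and that
\begin{align}\label{eq:dec}
\|\tilde C_{u,i}-C_u^{\cB}\|\lesssim G_{u,i}+b_0^{2-p}\theta(Q_{u,i}+Q_{u,i}')+R,
\end{align}
where $R=\frac{k}{Th}\sum_{b\in\cB}\sum_{t=1}^T\|F_b(X_{t,T})-F_b(X_t)\|$. The variable $R$ does not depend on $(u,i)$. By (\ref{eq:ls}) and (\ref{eq:F3}), $ER\lesssim b_0^{2-p+p\gamma}k/(Th)$.

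(Step 2) We pass to the median. Suppose that more than $k/2$ of $y_1,\dots,y_k$ lie within distance $r$ of a point $y$. Then the minimal radius in the definition of the median is at most $2r$. Since two majorities intersect, the median lies within distance $3r$ of $y$.

Let $G_u^*$, $Q_u^*$, and $Q_u'^*$ be the $(k/8)$-th largest values over $i$ of $G_{u,i}$, $Q_{u,i}$, and $Q_{u,i}'$. For at least $5k/8$ indices $i$, none of these three thresholds is exceeded. Hence (\ref{eq:dec}) gives
\[
\|\check C_u^{\cB}-C_u^{\cB}\|\lesssim G_u^*+b_0^{2-p}\theta(Q_u^*+Q_u'^*)+R.
\]
It remains to show that $E\max_uG_u^*\lesssim\cE'$, $E\max_uQ_u^*\lesssim1$, and $E\max_uQ_u'^*\lesssim1$.

(Step 3) The variable $G_{u,i}$ depends only on those $\varepsilon_s$ with $\lceil s/m\rceil\equiv i-1$ or $i$ modulo $k$. As $k$ is even, the $G_{u,i}$ with odd $i$ are independent, and so are those with even $i$. If $G_u^*>y\cE'$, then $G_{u,i}>y\cE'$ for some $k/16$ indices of equal parity. For $y\ge2^{16}$, Markov's inequality and $4/h\le2^{k/2}$ give
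\[
P\Big(\max_uG_u^*>y\cE'\Big)\le\frac2h\cdot2\cdot2^{k/2}y^{-k/16}\le(2^{16}/y)^{k/16}\le(2^{16}/y)^2.
\]
Integrating over $y$ yields $E\max_uG_u^*\lesssim\cE'$.

(Step 4) Divide $1,\dots,k$ into $32$ groups of $k/32$ consecutive indices, and let $W_{u,j}$ be the sum of $Q_{u,i}$ over the $j$-th group. It depends only on those $\varepsilon_s$ with $\lceil s/m'\rceil\equiv j-1$ or $j$ modulo $32$. Thus $W_{u,j}$ and $W_{u,j'}$ are independent when $j\ne j'$ have equal parity. The $k/8$ largest values of $Q_{u,i}$ occupy at least four groups, two of which have equal parity. Therefore
\[
(Q_u^*)^2\le\sum_{j\ne j',\ j-j'\text{ even}}W_{u,j}W_{u,j'}.
\]
By (\ref{eq:Q}), $E\max_u(Q_u^*)^2\lesssim h^{-1}(k^{1+\alpha p}h)^2\lesssim1$. Finally, $Q_u'^*\le(8/k)\sum_iQ_{u,i}'$, so (\ref{eq:Q}) gives $E\max_uQ_u'^*\lesssim h^{-1}h=1$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:up}) in Theorem \ref{thm:unif}]
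We have $(Th_0)^{-\alpha}h_0^{-1/p}=h_0^\beta=T^{-e_3}$. Hence $\theta\le T^{-e_3}$ whenever $h\ge h_0$.

In case (C1), $e_1\le e_3$ forces $\alpha>1/2$. Then $a=1/2>\gamma$, so $g_b$ increases with $b$, and $h=g_1=(L/T)^{e_1/\beta}\ge h_0$. Moreover, $k\lesssim\log T$ and $k/(Th)=(k/L)h^{2\beta}\lesssim h^\beta$. By Proposition \ref{prop:med}, Lemma \ref{lem:avg}(ii), and (\ref{eq:tail}), the risk is
\[
\lesssim(L/T)^{e_1}(\log T)^{1/\rho}+T^{-e_3}=\ell_T(\log T/T)^{e_1}+T^{-e_3}.
\]

In case (C2), let $k_b$ be the number of subsamples used for the layer $b$. By (\ref{eq:bal}),
\[
b^{p\gamma}h_b^\beta\le\delta_b+b^{p\gamma}T^{-e_3},\qquad\frac{b^{p\gamma}k_b}{Th_b}\le\frac{b^pk_b}{Th_b}\le\frac{k_b}{L}\delta_b^{1/a}.
\]
By Proposition \ref{prop:med} and Lemma \ref{lem:avg}(i), the uniform risk for this layer is $\lesssim b^{2-p}\delta_b(1+k_b/L)+b^{2-p+p\gamma}T^{-e_3}$. With (\ref{eq:tail}), the total risk is therefore
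\begin{align}\label{eq:tot}
\lesssim\sum_{b\in\DD_*}b^{2-p}\delta_b(1+k_b/L)+(L/T)^{e_2}+T^{-e_3}.
\end{align}

Suppose first that $\rho=p$ and $e_2<e_0$, so that $L=1$. Then $g_b^\beta=\delta_b$, and hence $k_b\lesssim1+\log(b_*/b)$. The sum in (\ref{eq:tot}) is
\[
\lesssim b_*^{2-p}\sum_{b\in\DD_*}(b/b_*)^{(p-2)(e_0/e_2-1)}\{1+\log(b_*/b)\}\lesssim T^{-e_2},
\]
as required.

Otherwise $k_b\lesssim L=\log T$, and (\ref{eq:geo}) applies. If $e_0<e_2$, the bound is $(\log T/T)^{e_0}+T^{-e_3}$, which is $\lesssim r_T$ by (\ref{eq:e0}). If $e_2<e_0$, then $\rho<p$, and the bound is $(\log T/T)^{e_2}+T^{-e_3}\le r_T$. If $e_0=e_2$, then $e_3<e_0$ by (\ref{eq:e0}) and the exclusion of (C1), so the bound is $\lesssim T^{-e_3}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:main}: lower bounds}

All lower bounds come from scalar models, which may depend on $T$. Call a family of real processes $V_t^{(u)}=f_u(\varepsilon_t,\varepsilon_{t-1},\dots)$ \emph{admissible} if it satisfies the moment bound in (\ref{eq:mom}), (\ref{eq:hol}), and (\ref{eq:dep}), with $M$ replaced by some constant independent of $T$. Take a unit vector $\varphi\in H$ and i.i.d. symmetric signs $\eta_t$ independent of everything else, and set
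\begin{align}\label{eq:emb}
X_t^{(u)}=c_0\eta_tV_t^{(u)}\varphi,\qquad X_{t,T'}=X_t^{(t/T')}\quad(1\le t\le T').
\end{align}
For a small constant $c_0>0$, this model belongs to $\cP$. Its covariance operator is $C_u=c_0^2\sigma(u)\,\varphi\otimes\varphi$, where $\sigma(u)=E[(V_0^{(u)})^2]$.

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:pt} and \ref{thm:unif}]
It suffices to treat each term of the rates separately.

(Step 1) We construct models with independent observations. In Steps 1 and 2, define $g_b$ and $\delta_b$ by (\ref{eq:bal}) with $a=1/2$, whatever the value of $\alpha$. Then (\ref{eq:delta}) holds with $e_0=e_1$, and $c_1=g_b/g_{2b}$ is a constant in $(0,1)$. Let $\cB$ be a subset of $\DD_*$ or a single point of $[1,b_*]$. Put $\Lambda=|\cB|$, and assume that $\Lambda^{1/\rho}\delta_b\le1$ for $b\in\cB$.

Let $J_t$ be i.i.d. with $P(J_t=b)=1/(\Lambda b^p)$ for $b\in\cB$, and $J_t=0$ otherwise. Let $\zeta_t$ be i.i.d. standard normal and independent of $\{J_t\}$. Let $\psi_b$ equal $1$ on $[0,c_1g_b]$, vanish on $[g_b,\infty)$, and be linear in between. For $z\in[0,1]$ and $0<\epsilon\le1$, define
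\[
V_t^{(u)}=J_t\{1+\zeta_t+\vartheta_{J_t}(u)\},\qquad\vartheta_b(u)=\epsilon\Lambda^{1/\rho}\delta_b\,\psi_b(|u-z|),\qquad\vartheta_0=0.
\]
Denote the law of the sample by $P_z$ and the function $\sigma$ by $\sigma_z$. The null model, with $\epsilon=0$, has law $P_\circ$ and a constant function $\sigma_\circ$.

These models are admissible. The dependence coefficients vanish, and $E|V_0^{(u)}|^p\lesssim EJ_0^p=1$. Since $\delta_b^\rho=b^{p-\rho}g_b^{\beta\rho}$,
\[
E|V_0^{(u)}-V_0^{(u')}|^\rho=\epsilon^\rho\sum_{b\in\cB}g_b^{\beta\rho}\big|\psi_b(|u-z|)-\psi_b(|u'-z|)\big|^\rho\lesssim\sum_{b\in\cB}d_b^{\beta\rho},
\]
where $d_b$ is the length of the part of $[c_1g_b,g_b]$ that lies between $|u-z|$ and $|u'-z|$. Each $d_b$ is at most $|u-u'|$. The intervals $[c_1g_b,g_b]$ have disjoint interiors, so all but at most two of the nonzero $d_b$ equal $(1-c_1)g_b$, and these grow geometrically. Hence the last sum is $\lesssim|u-u'|^{\beta\rho}$.

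The separation at $z$ is
\begin{align}\label{eq:sep}
\sigma_z(z)-\sigma_\circ\ge\frac2\Lambda\sum_{b\in\cB}b^{2-p}\vartheta_b(z)=2\epsilon\Lambda^{1/\rho-1}\sum_{b\in\cB}b^{2-p}\delta_b.
\end{align}
The sample is a fixed function of the variables $(\eta_t,J_t,\zeta_t+\vartheta_{J_t}(t/T))$. By $Tg_b\ge1$ and (\ref{eq:bal}), the Kullback-Leibler divergence therefore satisfies
\begin{align}\label{eq:KL}
\mathrm{KL}(P_z,P_\circ)\le\sum_{b\in\cB}\sum_{t=1}^T\frac{\vartheta_b^2(t/T)}{2\Lambda b^p}\lesssim\epsilon^2\Lambda^{2/\rho-1}\sum_{b\in\cB}b^{-p}Tg_b\delta_b^2=\epsilon^2\Lambda^{2/\rho}L.
\end{align}

(Step 2) We derive the terms with $e_1$ and $e_2$. For the pointwise loss at $u$, take $z=u$ and $L=\Lambda^{-2/\rho}$. Then (\ref{eq:KL}) is bounded, and Lemma \ref{lem:test}(i) gives a lower bound of the order (\ref{eq:sep}).

For the uniform loss, take $L=\Lambda^{-2/\rho}\log T$, and suppose that $\bar g=\max_{\cB}g_b\le T^{-c}$ for some $c>0$. Use the null model together with the centers $z\in2\bar g\mathbb{Z}\cap[0,1]$. There are at least $T^c/2$ centers, and the resulting functions $\sigma$ are pairwise separated in the supremum norm by the right side of (\ref{eq:sep}). For small $\epsilon$, Lemma \ref{lem:test}(ii) applies by (\ref{eq:KL}). We use three choices of $\cB$.
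\begin{itemize}
\item For $\cB=\{1\}$, the separation is $2\epsilon(L/T)^{e_1}$. This gives $T^{-e_1}$ pointwise and $(\log T/T)^{e_1}$ uniformly.
\item For $\cB=\{b_*\}$, the separation is $2\epsilon(L/T)^{e_2}$. This gives $T^{-e_2}$ pointwise, and hence also uniformly. If $\rho<p$, then $\bar g=b_*^{-p\gamma/\beta}$ is at most a negative power of $T$, and we obtain $(\log T/T)^{e_2}$ uniformly.
\item If $e_1=e_2$, take $\cB=\{b\in\DD:b\le T^{e_2/(2p-4)}\}$. Then $\Lambda\asymp\log T$. By (\ref{eq:delta}), $\max_{\cB}\delta_b$ and $\bar g$ are at most a negative power of $T$. The separation is $2\epsilon\Lambda^{1/\rho}(L/T)^{e_1}$. This gives $\ell_TT^{-e_1}$ pointwise and $\ell_T(\log T/T)^{e_1}$ uniformly.
\end{itemize}

(Step 3) For the terms with $e_3$ and $e_4$, we construct a stationary model that is a mixture of nonstationary ones. With $n=\lceil Th\rceil$, take
\[
(h,\pi)=(T^{-e_3/\beta},1/T)\ \text{ for the uniform loss},\qquad(h,\pi)=(T^{-e_4/\beta},1/(12n))\ \text{ for the pointwise loss}.
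\]
In both cases, $12n\pi\le1$ for large $T$, and $h^\beta(n\pi)^{1/p}\asymp n^{-\alpha}$. Let $\phi(y)=1\wedge(2-|y/n-2|)_+$, which equals $1$ on $[n,3n]$ and vanishes outside $(0,4n)$. For $\xi\in\{0,1\}^{\mathbb{Z}}$, put
\[
W_\xi(y)=\max_{s\in\mathbb{Z}}\xi_s\phi(y-s),\qquad y\in\mathbb{R}.
\]
This function takes values in $[0,1]$ and has Lipschitz constant at most $1/n$. Hence, for every fixed $\xi$, the nonrandom family $V_t^{(u)}=1+h^\beta W_\xi(Tu)$ is admissible. Denote the law of its sample by $P_\xi$, and its function $\sigma$ by $\sigma_\xi$.

Now let the $\xi_s$ be i.i.d. Bernoulli variables with mean $\pi$, and set $V_t^{(u)}=1+h^\beta W_\xi(t)$ for all $u$. We have $P(W_\xi(0)>0)\le4n\pi$. The dependence coefficients vanish for $m\ge4n$, and are otherwise at most $2h^\beta(4n\pi)^{1/p}\lesssim m^{-\alpha}$. So this model is also admissible. Its sample law $P_\circ$ and its constant function $\sigma_\circ$ satisfy
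\[
P_\circ=\int P_\xi\,dP(\xi),\qquad\sigma_\circ\le1+12n\pi h^\beta\le1+h^\beta.
\]

Let $\Xi$ be the set of $\xi$ for which $W_\xi(Tu)=1$ at some $u\in[0,1]$ (uniform loss), or at the given $u$ (pointwise loss). A single $\xi_s=1$ among $T-n$, respectively $2n$, specified indices suffices for this. Thus $P(\Xi)\ge c_2$ for a constant $c_2>0$. At such a point $u$, we have $\sigma_\xi(u)\ge1+2h^\beta$. For $\xi\in\Xi$, the targets under $P_\xi$ and $P_\circ$ are therefore at distance at least $c_0^2h^\beta$.

Given an estimator, let $A$ be the event that its distance from the target under $P_\circ$ is less than $c_0^2h^\beta/2$. Either $P_\xi(A)\ge1/2$ for some $\xi\in\Xi$, or the mixture identity gives $P_\circ(A^c)\ge c_2/2$. In either case, under some model in $\cP$, the error is at least $c_0^2h^\beta/2$ with probability at least $c_2/2$. This gives $T^{-e_3}$ and $T^{-e_4}$.
\end{proof}

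\subsection{Proofs for Section \ref{sec:main}: linear estimators}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
(Step 1) We prove the upper bounds. Uniformly in $u\in[0,1]$, the denominator of $w_t(u)$ is $\asymp Th$. So the maximum and the total variation of $t\mapsto w_t(u)$ are $\lesssim1/(Th)$. The inequality $v_1(X\otimes X-Z\otimes Z)\le v_2(X-Z)\{v_2(X)+v_2(Z)\}$ gives
\[
E\sum_{t=1}^T\|X_{t,T}\otimes X_{t,T}-X_t\otimes X_t\|\lesssim1,\qquad\|C_u-C_{u'}\|\lesssim|u-u'|^\beta.
\]
Up to an error of order $h^\beta+1/(Th)$, it thus suffices to bound $\sum_tw_t(u)Y_t$, where $Y_t=X_t\otimes X_t-C_{t/T}$.

Choose $N$ intervals of at most $n\asymp Th$ indices, such that each relevant kernel window lies in one of them. We can take $N=1$ for (\ref{eq:k1}) and $N\lesssim1/h$ for (\ref{eq:k2}). By summation by parts, $\|\sum_tw_t(u)Y_t\|\lesssim S^*/n$, where $S^*$ is the largest norm of an initial partial sum of $Y_t$ in any of these intervals.

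Let $q=p/2$, and define $D_{t,l}$ as in Lemma \ref{lem:tel} with $\Psi_t(x)=x\otimes x$. Then $v_q(D_{t,l})\lesssim l^{-\alpha}$, and $Y_t=\sum_{l\in\DD}(D_{t,l}-ED_{t,l})$ in $L^q$. Split each interval into residue classes modulo $l$. There are at most $l\wedge n$ nonempty classes, each with at most $\lceil n/l\rceil$ independent terms. By Lemma \ref{lem:FN}, the scale $l$ contributes to $ES^*$ at most a multiple of
\[
(l\wedge n)\,l^{-\alpha}\Big\{\sqrt{\lceil n/l\rceil\log(2N)}+(N\lceil n/l\rceil)^{1/q}\Big\}\lesssim l^{1/2-\alpha}\sqrt{n\log(2N)}+l^{\kappa-\alpha}(Nn)^{2/p}.
\]
Summing over $l\in\DD$ proves (\ref{eq:k1}) and (\ref{eq:k2}).

(Step 2) We prove optimality. The terms with $e_1$ in (\ref{eq:k3}) are lower bounds for all estimators, by Theorems \ref{thm:pt} and \ref{thm:unif}. For the other terms, let the maximal risk of a linear estimator be at most $c_0^2\Delta$. We may assume $0<\Delta<1/4$. Put $h=(4\Delta)^{1/\beta}$.

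In the models (\ref{eq:emb}), $\sigma(u)$ is estimated by $\sum_tw_t(u)(V_t^{(t/T)})^2$. The nonrandom families $V^{(u')}=1$ and $V^{(u')}=\{1+h^\beta(1-|u'-u|/h)_+\}^{1/2}$ are admissible. Their targets at $u$ differ by $h^\beta$, so their estimates differ by at least $h^\beta-2\Delta=h^\beta/2$. Hence
\begin{align}\label{eq:mass}
\sum_{t\in I_u}|w_t(u)|\ge\frac12,\qquad I_u=\{1\le t\le T:|t/T-u|<h\}.
\end{align}

Next take the admissible model $V_t^{(u)}=n^{1/p}\xi_t$, where the $\xi_t$ are i.i.d. Bernoulli with mean $1/(n+1)$. Among $n$ given indices, all $\xi_t$ vanish with probability $\pi_0=(1+1/n)^{-n}\ge1/3$. A specified one is the only nonzero variable with probability $\pi_0/n$.

For the pointwise loss, let $n=|I_u|\le2Th+1$, and condition on the $\xi_t$ outside $I_u$. The error is then $y+n^{2/p}\sum_{t\in I_u}w_t(u)\xi_t$ for a constant $y$. By (\ref{eq:mass}), its mean absolute value is at least
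\[
\pi_0\Big(|y|+\frac1n\sum_{t\in I_u}|y+n^{2/p}w_t(u)|\Big)\ge\frac{\pi_0}{2}n^{-\kappa}.
\]
Thus $\Delta\gtrsim(T\Delta^{1/\beta}+1)^{-\kappa}$, which gives $\Delta\gtrsim T^{-\kappa\beta/(\beta+\kappa)}$.

For the uniform loss, let $n=T$ and $w_t^*=\sup_u|w_t(u)|$. Applying (\ref{eq:mass}) to disjoint sets $I_u$ gives $\sum_tw_t^*\gtrsim1/h$. With $\sigma$ denoting the constant target,
\[
\Delta\ge\pi_0\Big(\sigma+\frac1T\sum_{t=1}^T(T^{2/p}w_t^*-\sigma)\Big)\gtrsim T^{-\kappa}\Delta^{-1/\beta}.
\]
This gives $\Delta\gtrsim T^{-\kappa\beta/(\beta+1)}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:app}}

\begin{proof}[Proof of Corollary \ref{cor:pca}]
The upper bounds follow from (\ref{eq:up}) and Lemma \ref{lem:pert}. For the lower bounds, take orthonormal vectors $\varphi_1,\varphi_2$ and a second independent sequence of signs $\eta_t'$. Replace (\ref{eq:emb}) with
\[
X_t^{(u)}=c_0\big\{\eta_t'\varphi_1+\eta_tV_t^{(u)}(\varphi_1+\varphi_2)/\sqrt2\big\}.
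\]
Writing $\sigma=\sigma(u)$, we find
\[
\lambda_{u,1}=\tfrac12c_0^2\big(1+\sigma+\sqrt{1+\sigma^2}\big),\qquad\lambda_{u,1}-\lambda_{u,2}=c_0^2\sqrt{1+\sigma^2}\ge c_0^2,
\]
and $v_{u,1}$ makes the angle $\frac12\arctan\sigma$ with $\varphi_1$. In all models used for (\ref{eq:low}), $\sigma$ stays in a fixed bounded interval. On that interval, $\lambda_{u,1}$ and $\pm v_{u,1}$ are bi-Lipschitz functions of $\sigma$, so all separations are preserved up to constants. The bound (\ref{eq:KL}) and the mixture identity are unchanged. The proof of (\ref{eq:low}) therefore applies whenever $\Gamma\le c_0^2$.
\end{proof}

\section{Auxiliary Lemmas}

For $b\in\DD$, let $S_b=\{x:b/2<\|x\|_+<2b\}$ and $S_b'=\{x:b/4<\|x\|_+<4b\}$.

\begin{lemma}
For $x,z\in H$ and $2\le q\le p$,
\begin{gather}
\|F_b(x)\|\le4b^2\one_{S_b}(x),\qquad\|F_b(x)-F_b(z)\|\lesssim b\|x-z\|\{\one_{S_b}(x)+\one_{S_b}(z)\},\label{eq:F1}\\
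\|F_b(x)-F_b(z)\|\lesssim b\|x-z\|\one_{S_b'}(z)+b^{2-q}\|x-z\|^q.\label{eq:F2}
\end{gather}
Suppose that $v_p(X)\vee v_p(Z)\le M$ and $v_\rho(X-Z)\le Md$. Put $\delta=b^{p\gamma}d$ and $A_b=b^pP(Z\in S_b')$. Then $\sum_{b\in\DD}A_b\lesssim1$ and
\begin{align}\label{eq:F3}
E\|F_b(X)-F_b(Z)\|\lesssim b^{2-p}\min\{\delta,\ \delta A_b^{1-1/\rho}+\delta^\rho\}.
\end{align}
\end{lemma}

\begin{proof}
Write $F_b(x)=\chi_b(x)\,x\otimes x$. The function $\chi_b$ takes values in $[0,1]$, vanishes outside $S_b$, and has Lipschitz constant at most $3/b$. For the second bound in (\ref{eq:F1}), we may assume by symmetry that $x\in S_b$. It then follows from
\[
F_b(x)-F_b(z)=\{\chi_b(x)-\chi_b(z)\}\,x\otimes x+\chi_b(z)(x\otimes x-z\otimes z).
\]
If $z\notin S_b'$, then $F_b(z)=0$, and $F_b(x)\ne0$ forces $\|x-z\|\ge b/4$. This gives (\ref{eq:F2}).

Next, $\sum_bb^p\one_{S_b'}(z)\lesssim\|z\|_+^p$, so $\sum_bA_b\lesssim1$. The first bound in (\ref{eq:F3}) follows from (\ref{eq:F1}), H\"older's inequality, and $P(X\in S_b)+P(Z\in S_b)\lesssim b^{-p}$. The second follows in the same way from (\ref{eq:F2}) with $q=\rho$.
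\end{proof}

\begin{lemma}\label{lem:tel}
For $1\le t\le T$, let $Z_t$ be an integrable function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$ with values in a separable Hilbert space, and let $\Psi_t$ be a bounded continuous map from that space into $\cS$. Put $D_{t,1}=\Psi_t(Z_t^{[1]})$, and $D_{t,l}=\Psi_t(Z_t^{[l]})-\Psi_t(Z_t^{[l/2]})$ for $l=2,4,\dots$. Then
\[
E\Big\|\sum_t\{\Psi_t(Z_t)-E\Psi_t(Z_t)\}\Big\|\le\sum_{l\in\DD}\min\Big\{2\sum_tv_1(D_{t,l}),\ \Big(l\sum_tv_2^2(D_{t,l})\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
By martingale convergence, $\Psi_t(Z_t)=\sum_lD_{t,l}$ in $L^1$. We bound $E\|\sum_t(D_{t,l}-ED_{t,l})\|$ for each $l$. The first bound is the triangle inequality. For the second, the $D_{t,l}$ are independent within each residue class of $t$ modulo $l$, so their variances add. Now sum over the $l$ classes and use the Cauchy-Schwarz inequality.
\end{proof}

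\begin{lemma}\label{lem:FN}
Let $q>1$. For each $i\le N$, let $\xi_{i,1},\dots,\xi_{i,n}$ be independent centered elements of $\cS$ with $v_q(\xi_{i,j})\le1$. Then, with a constant depending only on $q$,
\[
E\max_{i\le N}\max_{r\le n}\Big\|\sum_{j\le r}\xi_{i,j}\Big\|\lesssim\sqrt{n\log(2N)}+(Nn)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $S_i^*$ be the inner maximum. If $q\le2$, then $E(S_i^*)^q\lesssim n$ by Doob's inequality and the fact that Hilbert spaces have type $q$. Summing over $i$ gives the claim. If $q>2$, the Fuk-Nagaev inequality of \citet[Theorem 3.1]{EiLi08} gives
\[
P(S_i^*\ge2\sqrt n+y)\le\exp\{-y^2/(3n)\}+C_qny^{-q},\qquad y>0.
\]
Take a union bound over $i$ and integrate.
\end{proof}

\begin{lemma}[Theorems 2.2 and 2.5 in \cite{Ts09}]\label{lem:test}
Let $P_0,\dots,P_N$ be probability measures whose parameters are at pairwise distance at least $2s$ in a pseudometric. Suppose that either
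\begin{itemize}
\item[(i)] $N=1$ and $\mathrm{KL}(P_1,P_0)\le C$, or
\item[(ii)] $N\ge2$ and $\mathrm{KL}(P_j,P_0)\le(\log N)/10$ for all $j$.
\end{itemize}
Then every estimator has error at least $s$ with probability at least $c$ under some $P_j$. The constant $c>0$ depends only on $C$ in case (i) and is absolute in case (ii).
\end{lemma}

\begin{lemma}[Lemmas 4.2 and 4.3 in \cite{Bo00}]\label{lem:pert}
Let $C$ and $C'$ be compact, self-adjoint, nonnegative operators with ordered eigenpairs $(\lambda_j,v_j)$ and $(\lambda_j',v_j')$. Then $\sup_j|\lambda_j-\lambda_j'|\le\|C-C'\|_{\cL}$. If $\lambda_j-\lambda_{j+1}\ge\Gamma>0$ for all $j\le J$, then $\min_\pm\|v_j'\pm v_j\|\le2\sqrt2\,\|C-C'\|_{\cL}/\Gamma$ for all $j\le J$.
\end{lemma}

\end{document}
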